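\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}

\title[Fundamental Groups of Fiber-Type Line Arrangements]{Classification of Fundamental Groups of Fiber-Type Line Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ye asked whether the intersection lattice of a fiber-type line arrangement determines the fundamental group of its complement. We show that it does for at most 11 lines, and that it fails for every larger number of lines, even for real arrangements. The counterexamples rest on a classification of these groups by monodromy. The classification also gives an implication in the opposite direction: apart from products and arrangements of at most 9 lines, the group of a fiber-type arrangement determines the lattice among all line arrangements. No computer calculation is used.
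\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a \emph{line arrangement}, that is, a finite set of lines in $\CP^2$. We write $M(\A)$ for the complement of the union of the lines, and $G(\A)$ for its fundamental group. The \emph{intersection lattice} $L(\A)$ records which lines pass through a common point. Two arrangements form a \emph{Zariski pair} if their lattices are isomorphic and their complements are not homeomorphic.

A basic problem is to compare the information carried by $L(\A)$ with that carried by $G(\A)$. Jiang and Yau \cite{JY} recovered the lattice from the homeomorphism type of $M(\A)$, while Falk \cite{Falk} showed that in general it cannot be recovered from the group. In the other direction, Rybnikov \cite{Ryb} found two arrangements of 13 lines with the same lattice and different groups. Artal, Carmona, Cogolludo and Marco \cite{ACCM} used braid monodromy to distinguish the embeddings of two conjugate real arrangements of 11 lines. Further pairs with different groups were found later, among them a conjugate pair of 12 complex lines \cite{ACGM} and a pair of 13 real lines \cite{AGV}; see also \cite{GB}. By the work of Nazir and Yoshinaga \cite{NY} and of Ye \cite{Ye}, the lattice determines the group for up to 9 lines.

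The best understood arrangements are those of \emph{fiber type}. Their complements are aspherical, their groups are semidirect products of free groups, and the successive quotients of their lower central series are free abelian groups whose ranks can be read from the lattice \cite{FR}. As far as we know, none of the pairs above is of this kind. Ye \cite{Ye} examined a fiber-type lattice of 10 lines with disconnected moduli space, and found that the two complements are diffeomorphic. He ended his paper with the question whether the lattice determines the group for all fiber-type line arrangements.

We answer this question for every number $n$ of lines. Two fiber-type arrangements of $n$ lines with the same lattice and different groups exist if and only if $n\geq 12$ (Theorem \ref{thm:main}). A single fiber-type lattice can carry arbitrarily many groups (Corollary \ref{cor:many}). To prove this, we first determine exactly what the abstract group remembers (Theorem \ref{thm:class}). It remembers the fibration, the punctures of the fiber, the monodromy and the intersection lattice. The last statement strengthens the theorem of Jiang and Yau for this class.

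Our examples contain the ten-line arrangements of \cite{ACCM} and \cite{Ye}, and the idea of destroying their symmetry by adding a line comes from \cite{ACCM}. We separate the groups by the fact that a certain subgroup of $\mathrm{SL}_2(\R)$ is discrete while its Galois conjugate is not. The link between the regular pentagon, real multiplication in genus two and the Hecke group, which we use for this, is familiar from the work of Veech \cite{Veech} and McMullen \cite{McM}.

Section 2 fixes notation and recalls known results. Section 3 contains the classification. In Section 4 we treat arrangements of at most 11 lines, and in Section 5 we study the example of 12 lines.

\section{Fiber-type line arrangements}

\begin{Def}
An intersection point $o$ of $\A$ is \emph{modular} if every other intersection point is joined to $o$ by a line of $\A$. The arrangement is of \emph{fiber type}, or supersolvable, if it has a modular point.
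\end{Def}

Fix a modular point and choose coordinates with $o=[0:0:1]$. We call the $m$ lines through $o$ \emph{vertical} and the other $N$ lines \emph{horizontal}. The horizontal lines have equations $z=\ell_i(x,y)$. We regard the linear forms $\ell_i$ as a set $P$ of $N$ points in an affine plane $\C^2$. Affine transformations of this plane correspond to projective transformations fixing $o$.

A \emph{row} of $P$ is a maximal collinear subset with at least two points. Rows correspond to intersection points of horizontal lines, and two rows are parallel exactly when these points lie on the same vertical line. Thus, if $P$ determines $d$ directions, then $\A$ has one vertical line for each direction and $m-d$ further vertical lines. The \emph{pattern} of $P$ is the relation of parallelism on its pairs of points, where pairs in one row count as parallel. Knowing $L(\A)$ together with $o$ is the same as knowing the pattern and $m$.

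We say that $\A$ is \emph{split} if $P$ is collinear. In that case $M(\A)$ is a product of two curves.

\begin{eg}\label{eg:12}
Let $\gamma=\gamma_\pm=\frac{1\pm\sqrt5}{2}$. Define $\A^\pm$ by
\begin{multline*}
xy(x-y)(x+y)(\gamma x+y)(x+\gamma y)\\
\cdot z(z-x)(z-y)(z-x-y)(z-\gamma x-y)(z-x-\gamma y)=0.
\end{multline*}
The set $P^\pm$ consists of
\begin{equation}\label{eq:pent}
v_0=(0,0),\quad v_1=(1,0),\quad v_2=(\gamma,1),\quad v_3=(1,\gamma),\quad v_4=(0,1)
\end{equation}
and $q=(1,1)$. Since $\gamma(\gamma-1)=1$, the difference of any two of these points is proportional to one of the first six factors. So $\A^\pm$ are real fiber-type arrangements of 12 lines. They are Galois conjugate, hence have isomorphic lattices. The only rows with three points are $\{q,v_1,v_3\}$ and $\{q,v_2,v_4\}$.

Let $\zeta=e^{2\pi\sqrt{-1}/5}$, and let $W=\{\zeta^j\}$ be the regular pentagon. There is a real affine map sending $v_j$ to $\zeta^j$ if $\gamma=\gamma_+$, and one sending $v_j$ to $\zeta^{2j}$ if $\gamma=\gamma_-$. Thus $P^+$ is $W$ together with the intersection of two diagonals, and $P^-$ is $W$ together with the intersection of two extended sides.
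\end{eg}

\begin{lemma}\label{lem:count}
Suppose that $P$ is not collinear. If it has a row of $r$ points, then $d\geq r+1$. If it has two parallel rows of $r$ and $s$ points, then $d\geq r+s$. If $N\geq6$, then $d\geq5$.
\end{lemma}
\begin{proof}
For the first claim, join the row to a point outside it. The second follows from the inequality $|X-Y|\geq|X|+|Y|-1$ for nonempty finite subsets of $\C$. For the third we may assume $N=6$. If $d\leq4$, the first two claims show that each direction carries at most 3 of the 15 pairs, which is impossible.
\end{proof}

Projection from $o$ is a fiber bundle $M(\A)\to B$, where $B$ is $\CP^1$ minus $m$ points. The fiber $F$ is a sphere with set of punctures $Z=P\sqcup\{o\}$. Over $[x:y]$ the punctures lie at $z_i=\ell_i(x,y)$ and $z_o=\infty$. We have an exact sequence
\[
1\to K\to G(\A)\to\pi_1(B)\to1,
\]
in which $K=\pi_1(F)$ and $\pi_1(B)$ are free of ranks $N$ and $m-1$. The outer action on $K$ is the \emph{monodromy}
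\[
\mu:\pi_1(B)\to\PMod(F)\subset\Out(K).
\]
The pure mapping class group $\PMod(F)$ is the fundamental group of the moduli space $\mathcal M_{0,Z}$ of spheres with points marked by $Z$, and $\mu$ is induced by the holomorphic map $B\to\mathcal M_{0,Z}$.

The image $H(P)$ of $\mu$ is generated by one element $T_\theta$ for each direction $\theta$. This element is a product of positive Dehn twists along disjoint \emph{vanishing curves}, one around each row of direction $\theta$. The other $m-d$ vertical lines have trivial monodromy. When $P\subset\R^2$, the maps $(a,b)\mapsto a+bt$ trivialize the bundle over the half-plane $\{[1:t]:\operatorname{Im}t>0\}$. We may then take $F=\R^2\setminus P$, and the vanishing curves are the boundaries of thin neighborhoods of the straight segments spanned by the rows.

We will use the following known results. For an intersection point $p$ of an arbitrary line arrangement $\A$, let $M(\A)\to B_p$ be the projection from $p$. Here $B_p$ is $\CP^1$ with one point removed for each line of $\A$ through $p$.

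\begin{thm}[\cite{FY}, \cite{Yuz}]\label{thm:res}
Every component of dimension at least $4$ of the first resonance variety of a line arrangement is local. In particular, a subspace of $H^1(M(\A),\C)$ of dimension at least $4$ on which the cup product vanishes lies in the pullback of $H^1(B_p,\C)$ for some $p$.
\end{thm}

\begin{thm}[Dehn--Nielsen--Baer, see \cite{FM} Theorem 8.8]\label{thm:DNB}
An isomorphism between the fundamental groups of two spheres with at least three punctures which matches the conjugacy classes of loops around the punctures, up to inversion, is induced by a homeomorphism, up to an inner automorphism.
\end{thm}

\begin{thm}[\cite{Ran}]\label{thm:iso}
Arrangements joined by a smooth path with constant intersection lattice have diffeomorphic complements.
\end{thm}

Homeomorphisms are allowed to reverse orientation throughout. We also recall Schreier's theorem: a finitely generated normal subgroup of infinite index in a free group is trivial.

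\section{Classification of the fundamental groups}

In this section $\A$ is a non-split fiber-type arrangement of at least 10 lines. By Lemma \ref{lem:count}, we have $m\geq5$. Let $\A'$ be any line arrangement, and let $\varphi:G(\A')\to G(\A)$ be an isomorphism. Objects attached to $\A'$ carry a prime. We recover the geometry in three steps.

\subsection{The fibration}

\begin{prop}\label{prop:fib}
The arrangement $\A'$ has a modular point $o'$ for which $m'=m$, $N'=N$ and $\varphi(K')=K$.
\end{prop}
\begin{proof}
Let $\psi:G(\A')\to\pi_1(B)$ be the surjection given by $\varphi$. The subspace $\psi^*H^1(B,\C)$ has dimension $m-1\geq4$, and the cup product vanishes on it. By Theorem \ref{thm:res}, it lies in the pullback of $H^1(B_{o'},\C)$ for some point $o'$. Put $B'=B_{o'}$, and let $K'$ be the kernel of the surjection $G(\A')\to\pi_1(B')$.

Add lines through $o'$ until this point becomes modular. The groups $G(\A')$ and $\pi_1(B')$ are obtained from those of the enlarged arrangement by killing the meridians of the new lines. Hence $K'$ is the image of the fundamental group of a general fiber $F'$. In particular, $K'$ is finitely generated.

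Every class in $\psi^*H^1(B,\C)$ vanishes on $K'$. So the normal subgroup $\psi(K')$ lies in the commutator subgroup of $\pi_1(B)$, and it is trivial by Schreier's theorem. Now $\varphi^{-1}(K)/K'$ is a finitely generated normal subgroup of infinite index in $\pi_1(B')$, so it is trivial too. Thus $\varphi(K')=K$ and $m'=m$. Comparing first Betti numbers gives $N'=N$.

The map $\pi_1(F')\to K'$ is therefore a surjection between free groups of rank $N$, hence an isomorphism. Suppose that $r\geq2$ lines of $\A'$ meet at a point not joined to $o'$ by a line of $\A'$. In a nearby fiber, their meridians $g_1,\dots,g_r$ are part of a free basis. But $g_1$ commutes with $g_1\cdots g_r$ in $G(\A')$, a contradiction. So $o'$ is modular.
\end{proof}

\subsection{The punctures}

\begin{lemma}\label{lem:per}
A nontrivial conjugacy class of $K$ is fixed by $H(P)$ if and only if it is a power of a loop around a puncture.
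\end{lemma}
\begin{proof}
Pure mapping classes fix the loops around the punctures. Suppose that some other nontrivial closed curve is fixed. Since $P$ is not collinear, the vanishing curves are essential, and $H(P)$ is infinite. A curve which fills $F$ has finite stabilizer, so our curve fills a proper subsurface. This subsurface is invariant up to isotopy. One of its boundary components is an essential simple closed curve $b$ with finite orbit.

If $a_1,\dots,a_s$ are the vanishing curves of $T_\theta$, the geometric intersection numbers satisfy $i(T_\theta^kb,b)=|k|\sum_j i(a_j,b)^2$ (see \cite{FM} Proposition 3.4). So $b$ can be made disjoint from each vanishing curve.

Let $I\subset P$ be the set of punctures which $b$ separates from $o$. Then $2\leq|I|\leq N-1$. Take $i\in I$ and $j\in P\setminus I$, and let $J$ be the row through them. Disjoint curves in the plane enclose nested or disjoint sets, so $I\subset J$. This holds for every $j\notin I$, so $P$ is collinear, a contradiction.
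\end{proof}

\begin{prop}\label{prop:h}
The isomorphism $\varphi:K'\to K$ is induced by a homeomorphism $h:F'\to F$. If $\alpha:\pi_1(B')\to\pi_1(B)$ is the isomorphism induced by $\varphi$, then
\begin{equation}\label{eq:mon}
\mu(\alpha(g))=h\,\mu'(g)\,h^{-1}\qquad\text{for all } g\in\pi_1(B').
\end{equation}
\end{prop}
\begin{proof}
The map $\varphi$ intertwines the two outer actions. In particular $\mu'$ is nontrivial, so $\A'$ is not split. By Lemma \ref{lem:per}, in both fibers the loops around the punctures and their inverses are exactly the invariant classes which are not proper powers. Now apply Theorem \ref{thm:DNB}.
\end{proof}

\subsection{The intersection lattice}
The homeomorphism $h$ need not send $o'$ to $o$. The next result controls this possibility.

\begin{prop}\label{prop:pattern}
Let $h:F'\to F$ be a homeomorphism with $hH(P')h^{-1}=H(P)$, and let $p=h(o')\in Z$. Then $P'$ and $P$ have isomorphic patterns. Moreover:
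\begin{enumerate}
\item if $p=o$, the bijection $P'\to P$ induced by $h$ preserves the patterns;
\item if $p\neq o$, and $\{i,j\}$, $\{k,l\}$ are parallel pairs in $P\setminus\{p\}$, then the lines joining $p$ to $i,j$ coincide, in some order, with the lines joining $p$ to $k,l$.
\end{enumerate}
\end{prop}
\begin{proof}
Identify $Z'$ with $Z$ by means of $h$. For pairs $\{i,j\}$ and $\{k,l\}$ in $Z\setminus\{p\}$, consider the M\"obius invariant function
\[
f=\frac{(z_i-z_j)(z_p-z_k)(z_p-z_l)}{(z_k-z_l)(z_p-z_i)(z_p-z_j)}:\mathcal M_{0,Z}\to\C^*.
\]
On $B$ it is a rational function without zeros or poles. So it is constant on $B$ if and only if its winding number vanishes on $H(P)$. The same holds for $B'$ and $H(P')$. Conjugation by $h$ preserves winding numbers up to a sign given by the orientation. Hence $f$ is constant on $B$ if and only if it is constant on $B'$.

On $B'$ we have $z_p=\infty$, and $f=(\ell'_i-\ell'_j)/(\ell'_k-\ell'_l)$. Therefore the two pairs are parallel in $P'$ if and only if $f$ is constant on $B$. If $p=o$, this proves (1).

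Suppose that $p\neq o$. The transposition $s$ of $o$ and $p$ maps $P'=Z\setminus\{p\}$ onto $P=Z\setminus\{o\}$. Assume that the two pairs are parallel in $P'$. We claim that their images under $s$ are parallel in $P$. Write $(ij)$ for the linear form $\ell_i-\ell_j$ up to a nonzero scalar. Note that if two of $(ij)$, $(pi)$, $(pj)$ are equal, then all three are.

If $i=k=o$, the constancy of $f$ on $B$ says $(pl)=(pj)$, as required. If $i=o$ and $k,l\neq o$, it says $(pk)(pl)=(kl)(pj)$. Unique factorization gives $(pk)=(pl)=(kl)$, so $(pj)=(kl)$, as required. If $o$ lies in neither pair, it says
\begin{equation}\label{eq:ufd}
(ij)(pk)(pl)=(kl)(pi)(pj).
\end{equation}
If $(ij)\neq(kl)$, then unique factorization gives $(ij)=(pi)=(pj)$ and $(kl)=(pk)=(pl)$, which contradicts \eqref{eq:ufd}. This proves the claim.

Exchanging the roles of $P$ and $P'$ gives the converse, so $s$ is an isomorphism of patterns. Finally, the pairs in (2) are fixed by $s$, hence are parallel in $P'$ as well. Then \eqref{eq:ufd} holds and reduces to $(pk)(pl)=(pi)(pj)$.
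\end{proof}

\subsection{Classification and applications}

\begin{thm}\label{thm:class}
Let $\A$ be a non-split fiber-type arrangement of at least 10 lines, and let $\A'$ be any line arrangement. The following are equivalent:
\begin{enumerate}
\item $G(\A')\cong G(\A)$;
\item $\A'$ has a modular point for which there are a homeomorphism $h:F'\to F$ and a group isomorphism $\alpha:\pi_1(B')\to\pi_1(B)$ satisfying \eqref{eq:mon}.
\end{enumerate}
If they hold, then $L(\A')$ and $L(\A)$ are isomorphic.
\end{thm}
\begin{proof}
Propositions \ref{prop:fib} and \ref{prop:h} show that (1) implies (2). Since $K$ has trivial center, $G(\A)$ is the fiber product of $\Aut(K)$ and $\pi_1(B)$ over $\Out(K)$, and likewise for $\A'$. So (2) implies (1). The last statement follows from $m'=m$ and Proposition \ref{prop:pattern}.
\end{proof}

\section{Arrangements of at most 11 lines}

Call a pattern \emph{simple} if any two sets $P$ and $P'$ having this pattern are related in one of the following ways: either $P'$ can be deformed, with constant pattern, to $P$ or to its complex conjugate; or $P$ and $P'$ are affinely equivalent as unlabeled sets. The $m-d$ additional vertical lines can be moved freely. So, by Theorem \ref{thm:iso}, a simple pattern and the number $m$ determine the complement up to diffeomorphism.

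We will show that all patterns with $N+d\leq11$ are simple. Since the affine group is connected, we may normalize coordinates freely. Non-parallelism is a Zariski open condition, so imposing it on an irreducible family leaves the family connected.

\begin{prop}\label{prop:line}
The pattern of $P$ is simple if a line contains all its points but at most one. The same is true if $N\leq6$ and a line contains all its points but two.
\end{prop}
\begin{proof}
In the first case the realizations clearly form a connected family. In the second, let $(a_1,0),\dots,(a_r,0)$ be the points on the line, so that $r\leq4$. We may take the other two points to be $(0,1)$ and either $(s,1)$ with $s\neq0$, or $(0,\lambda)$ with $\lambda\neq0,1$. The pattern tells us which alternative holds.

For the first alternative, the pattern records which equations $a_j=a_i+s$ hold. These are linear, so the family is connected.

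For the second, it records which equations $a_j=\lambda a_i$ hold, the case $i=j$ included. They define a directed graph made of disjoint paths and cycles, where a cycle of length one means $a_i=0$. If there is no longer cycle, the family is parametrized by $\lambda$ and the initial points of the paths, so it is connected. If there is a cycle of length $k\in\{2,3,4\}$, then $\lambda$ is a primitive $k$-th root of unity. So $\lambda$ is unique up to complex conjugation, and for fixed $\lambda$ the equations are linear.
\end{proof}

\begin{prop}\label{prop:five}
Suppose that $N=5$, $d\leq6$, and no three points are collinear. Then the pattern is simple. If $P$ contains no parallelogram, it is an affine image of the regular pentagon \eqref{eq:pent}.
\end{prop}
\begin{proof}
If there is a parallelogram, fix it. The conditions on the fifth point are then linear.

Assume there is none. At least four directions carry two pairs. Each of these directions omits one point, and different directions omit different points. Choose four of them, and pair each omitted point with a new symbol $\infty$. We get four disjoint perfect matchings of the complete graph on six vertices. The remaining three edges form a fifth.

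Such a decomposition is unique up to isomorphism, and its automorphism group is transitive on vertices. So we may label the points by $\Z/5$ so that $v_iv_j$ is parallel to $v_kv_l$ whenever $i+j=k+l\neq0$. Take $v_0$, $v_1$, $v_4$ as in \eqref{eq:pent}. The sums 1 and 4 give $v_2=(a,1)$ and $v_3=(1,b)$. The sums 2 and 3 give $a(b-1)=b(a-1)=1$. Hence $a=b=\gamma_\pm$. By Example \ref{eg:12}, the two solutions are affinely equivalent as unlabeled sets.
\end{proof}

The last computation is the classical one for the Falk--Sturmfels arrangements; see \cite{NY}, \cite{Ye}.

\begin{prop}\label{prop:six}
Suppose that $N=6$, $d=5$, and no four points are collinear. Then the pattern is simple.
\end{prop}
\begin{proof}
By Lemma \ref{lem:count}, no two rows of three points are parallel. Suppose that a row of three is parallel to a row of two. These five points already determine five directions, and they determine no more only if they are affinely equivalent to $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$, $(1,1)$. So the pattern determines them, with their labels, up to an affine map. The sixth point is the intersection of two lines with prescribed directions through prescribed points, so it is determined too.

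Otherwise each direction carries at most three pairs, hence exactly three. It carries either one row of three points or a perfect matching. Let $t$ directions be of the first kind. If a point lies on $t'$ rows of three, then counting its pairs gives $5=2t'+(5-t)$. So $t'=t/2$, and $t$ is $0$, $2$ or $4$.
\begin{enumerate}
\item Assume $t=4$. Then the points are the vertices of a complete quadrilateral whose three diagonals are parallel. This is impossible, since in characteristic zero the diagonals are never concurrent.
\item Assume $t=0$. Two disjoint perfect matchings of six points form a hexagon, so there is no parallelogram. By Proposition \ref{prop:five}, any five of the points form an affinely regular pentagon. But four vertices of such a pentagon determine the fifth, a contradiction.
\item Assume $t=2$. Then the points are $(a_i,0)$ and $(0,b_j)$, where $1\leq i,j\leq3$ and $a_ib_j\neq0$. The ratios $a_i/b_j$ take only three values. So the set $\{a_1,a_2,a_3\}$ is invariant under multiplication by each $b_j/b_1$. Both triples are therefore cosets of the cube roots of unity, and $P$ is unique up to affine equivalence. \qedhere
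\end{enumerate}
\end{proof}

\begin{thm}\label{thm:11}
Two fiber-type arrangements of at most 11 lines with isomorphic lattices have diffeomorphic complements.
\end{thm}
\begin{proof}
An isomorphism of lattices sends a modular point to a modular point, and preserves the pattern and $m$. We have $N+d\leq11$. Collinear sets are covered by Proposition \ref{prop:line}. For the other sets, Lemma \ref{lem:count} leaves three possibilities: $N\leq4$; $N=5$ and $d\leq6$; or $N=6$ and $d=5$. These patterns are simple by Propositions \ref{prop:line}, \ref{prop:five} and \ref{prop:six}.
\end{proof}

\section{Arrangements of 12 lines: an example}

The permutation $\zeta^j\mapsto\zeta^{2j}$ preserves the pattern of the regular pentagon $W$ and exchanges sides with diagonals. We show that the monodromy group has no such symmetry.

\begin{prop}\label{prop:sides}
Let $h$ be a homeomorphism of the plane which preserves $W$ and satisfies $hH(W)h^{-1}=H(W)$. Then $h$ sends adjacent vertices to adjacent vertices.
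\end{prop}
\begin{proof}
Let $Y$ be the genus two curve $w^2=z^5-1$, and let $\Lambda=H_1(Y,\Z)$. The rotation $(z,w)\mapsto(\zeta z,w)$ acts on $\Lambda$ by an automorphism $\rho$. The quotient of $Y$ by this rotation is a sphere, so $1+\rho+\dots+\rho^4=0$. Hence $\tau=-\rho^2-\rho^3$ satisfies $\tau^2=\tau+1$.

We first compute the action of $H(W)$ on $\Lambda$. Let $c_0$ be the class of the cycle lying over the side $[\zeta^2,\zeta^3]$, and put $c_j=\rho^jc_0$. Any four of the $c_j$ form a basis of $\Lambda$. Their intersection numbers are $c_j\cdot c_{j+1}=\epsilon$ and $c_j\cdot c_{j+2}=0$, with a fixed sign $\epsilon$. We have
\[
\tau c_0=-c_2-c_3,\qquad \tau c_2=-c_4-c_0.
\]
So $c_0,c_2$ is a basis of $\Lambda$ over $\Z[\tau]$.

The diagonal $[\zeta,\zeta^4]$ is parallel to $[\zeta^2,\zeta^3]$, and cuts the pentagon into a triangle and a quadrilateral. The class of the cycle over it is primitive, and lies both in the span of $c_2,c_3$ and in the span of $c_4,c_0,c_1$. So this class is $\pm\tau c_0$. The twist around a segment lifts to the square of the twist along the cycle over it. Hence the generator of $H(W)$ in this direction has a lift acting by
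\[
u\mapsto u\pm2\big((c_0\cdot u)\,c_0+(\tau c_0\cdot u)\,\tau c_0\big).
\]
Now $c_0\cdot\tau c_0=c_0\cdot c_2=0$ and $\tau c_0\cdot c_2=c_0\cdot\tau c_2=\tau c_0\cdot\tau c_2=\epsilon$. Thus this lift, or its inverse, is the map $T$ which fixes $c_0$ and $\tau c_0$ and satisfies
\[
Tc_2=c_2+2\tau c_0,\qquad T(\tau c_2)=\tau c_2+2(1+\tau)c_0=\tau\,Tc_2.
\]
So $T$ is $\Z[\tau]$-linear. With $R=\rho^2$, the matrices in the basis $c_0,c_2$ are
\[
T=\begin{pmatrix}1&2\tau\\0&1\end{pmatrix},\qquad
R=\begin{pmatrix}0&-1\\1&-\tau\end{pmatrix},\qquad
RTR^{-1}=\begin{pmatrix}1&0\\-2\tau&1\end{pmatrix}.
\]
The lifts of all elements of $H(W)$ act on $\Lambda$ through the group $\Gamma$ generated by $-1$ and the five elements $R^jTR^{-j}$.

Write $\Lambda\otimes\R=V_+\oplus V_-$, where $\tau$ acts on the plane $V_\pm$ by $\gamma_\pm$. Both planes are $\Gamma$-invariant. They are irreducible, because $T$ and $RTR^{-1}$ are unipotent with different fixed lines. The image of $\Gamma$ on $V_+$ lies in the Hecke group generated by
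\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&2\cos(\pi/5)\\0&1\end{pmatrix},
\]
which is discrete \cite{Hecke}. The element $TRTR^{-1}$ has trace $2-4\gamma_+^2<-2$ on $V_+$, so its matrix over $\Z[\tau]$ has infinite order. On $V_-$ its trace $2-4\gamma_-^2$ lies in $(-2,2)$, so there it is elliptic of infinite order. Hence the image of $\Gamma$ on $V_-$ is not discrete. In particular $V_+$ and $V_-$ are not isomorphic, and they are the only nonzero proper invariant subspaces.

Now lift $h$ to $Y$. Its action $\tilde h$ on $\Lambda$ normalizes $\Gamma$, so it permutes the two planes. It cannot exchange them, since a discrete group is not conjugate to a non-discrete one. Therefore $\tilde h$ commutes with $\tau$.

Finally, we reduce modulo 2. The space $\Lambda/2\Lambda$ is the space of even subsets of $W$ under symmetric difference. The cycle over a segment corresponds to its pair of endpoints, and $\tilde h$ acts by the permutation induced by $h$. The operator $\tau$ sends a side to the parallel diagonal. Since $\tau^2=\tau+1$, it sends a diagonal to a set of four points. So the sides are exactly the pairs whose image under $\tau$ is a pair, and $h$ preserves them.
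\end{proof}

\begin{lemma}\label{lem:block}
No homeomorphism of the plane maps $P^-$ to $P^+$, preserves the patterns, and conjugates $H(P^-)$ to $H(P^+)$.
\end{lemma}
\begin{proof}
Identify both pentagons with $W$ as in Example \ref{eg:12}. Such a homeomorphism sends $q$ to $q$, because $q$ is the only point on two rows of three. Filling in this puncture maps $H(P^\pm)$ onto $H(W)$, so Proposition \ref{prop:sides} applies. But a row of three in $P^-$ meets $W$ in a side, while its image meets $W$ in a diagonal.
\end{proof}

\begin{thm}\label{thm:main}
The groups $G(\A^+)$ and $G(\A^-)$ are not isomorphic. There are two fiber-type arrangements of $n$ lines with isomorphic lattices and non-isomorphic fundamental groups if and only if $n\geq12$. For each such $n$ they can be chosen real and Galois conjugate.
\end{thm}
\begin{proof}
Add to $\A^+$ and $\A^-$ the same $n-12$ new rational vertical lines. In both arrangements, $o$ is the only point of multiplicity at least 5. Suppose that the groups are isomorphic. Theorem \ref{thm:class} then gives a homeomorphism $h$ of the fibers which conjugates $H(P^-)$ to $H(P^+)$.

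We claim that no point $p\in P^+$ satisfies the conclusion of Proposition \ref{prop:pattern}(2). If $p$ is a vertex, take the side and the parallel diagonal formed by the other four vertices. They are joined to $p$ by four different lines. If $p=q$, take $\{v_0,v_1\}$ and $\{v_2,v_4\}$, and note that the line $qv_0$ contains no other vertex.

Hence $h$ fixes $o$, and it preserves the patterns by Proposition \ref{prop:pattern}(1). This contradicts Lemma \ref{lem:block}. The case $n\leq11$ is Theorem \ref{thm:11}.
\end{proof}

\begin{remark}
Since the two complements are conjugate varieties, the groups $G(\A^\pm)$ have isomorphic profinite completions. So they have the same finite quotients.
\end{remark}

\begin{cor}\label{cor:many}
For every $r\geq1$ there are $r+1$ real fiber-type line arrangements with the same lattice and pairwise non-isomorphic fundamental groups.
\end{cor}
\begin{proof}
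Choose generic real affine maps $g_1,\dots,g_r$. For $0\leq k\leq r$, let $P_k$ be the union of the \emph{blocks} $g_s(P^+)$ with $s\leq k$ and $g_s(P^-)$ with $s>k$. By genericity, two different pairs are parallel only if they lie in one block. So all the $P_k$ have the same pattern, and the blocks can be read from it. Let $\A_k$ be the corresponding arrangement with $m=d$.

Suppose that $G(\A_k)\cong G(\A_{k'})$. Argue as in Theorem \ref{thm:main}, applying Proposition \ref{prop:pattern}(2) inside the block of $p$. We obtain a homeomorphism of the plane which preserves the patterns and conjugates the monodromy groups. It maps blocks to blocks. Filling in the punctures outside a block maps the monodromy group onto that of the block. By Lemma \ref{lem:block}, corresponding blocks have the same sign. Hence $k=k'$.
\end{proof}

Thus, for non-split fiber-type arrangements of at least 10 lines, the group determines the lattice, while from 12 lines on the lattice does not determine the group. Our argument does not show that the isomorphism $\alpha$ in Theorem \ref{thm:class} can be chosen to respect the punctures of the base. It therefore does not decide whether the group determines the homeomorphism type of the complement.

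\end{document}
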